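\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\orb}{\mathrm{orb}}
\newcommand{\Hess}{\mathrm{Hess}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\wM}{\widetilde M}
\newcommand{\wC}{\widetilde C}

\begin{document}

\title[Isometry-invariant geodesics and a length gap]{Isometry-invariant geodesics\\ and a length gap}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of a theorem of Macarini and Mazzucchelli: if a closed Riemannian manifold of dimension at least two has infinite cyclic fundamental group, then each isometry homotopic to the identity has infinitely many invariant geodesics. The proof is a comparison of lengths, and involves no Morse indices. By a separate argument, we also simplify the proof of their more general homotopic multiplicity theorem.
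\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{s:intro}

This paper concerns the number of geodesics preserved by an isometry $I$ of a closed connected Riemannian manifold $(M,g)$. A non-constant geodesic $\gamma:\R\to M$ is $I$-invariant when there is $\tau>0$ with $I\circ\gamma=\gamma(\cdot+\tau)$. Two such geodesics are counted as one if they have the same image. For $I=\id$ they are the closed geodesics.

Grove \cite{Gro73,Gro74} set up the variational theory of invariant geodesics. Its main obstacle is that a single periodic geodesic produces infinitely many critical orbits of the energy. The usual remedy is to study the index and the nullity of these iterates, as Gromoll and Meyer \cite{GM69} did for closed geodesics, and Grove and Tanaka \cite{GT78,Tan82} for invariant ones. Bangert and Hingston \cite{BH84} found infinitely many closed geodesics on all closed manifolds of dimension at least two with infinite abelian fundamental group. Mazzucchelli \cite{Maz15} extended this to isometries homotopic to the identity when the group is not cyclic, and the remaining case was settled by Macarini and Mazzucchelli \cite[Theorem~1.1]{MM17}.

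\begin{thm}[Macarini--Mazzucchelli]\label{t:Z}
Suppose that $(M,g)$ is a closed connected Riemannian manifold, that $\pi_1(M)\cong\Z$, and that $M$ is not a circle. If $I$ is an isometry of $(M,g)$ homotopic to the identity, there are infinitely many $I$-invariant geodesics.
\end{thm}

The proof in \cite{MM17}, which is the only one we know of, shows that high iterates cannot be detected by a minimax of fixed dimension. It combines the Grove--Tanaka theory, a broken geodesic approximation, and an inductive construction of homotopies over a triangulation. We show that none of this is needed. If there were only finitely many invariant geodesics, then in the components of the path space with large minimal length a wide gap would separate this length from all other critical lengths. But infinitely many of these components contain an essential sphere of curves that exceed the minimal length only by a fixed constant, and such a sphere cannot lie below the gap.

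In \cite{MM17}, Theorem~\ref{t:Z} is deduced from a statement that assumes nothing about $\pi_1(M)$ or the homotopy class of $I$, but only that infinitely many components of the path space have enough homotopy in a fixed degree. We prove this statement too, as Theorem~\ref{t:general}. No length bound is available in that generality, so we keep the plan of \cite{MM17} and simplify its steps. The required part of the Grove--Tanaka theory is obtained by diagonalizing two operators on the bounded Jacobi fields. The broken geodesics, the triangulations and the induction are replaced by one explicit homotopy.

Several ingredients come from earlier work. The essential spheres are those of Bangert and Hingston \cite[Lemmas~1 and~2]{BH84}; we include their construction in order to keep track of lengths. In the presence of a minimal closed geodesic, Contreras and Mazzucchelli \cite{CM24} bounded the minimax values of these spheres uniformly, for a normalized action, in order to find homoclinics. This is the closest precedent for Lemma~\ref{l:spheres}. A comparison of lengths is used to exclude iterated closed geodesics in \cite{AM18}, on non-compact manifolds. Lemma~\ref{l:minimal}(i) is the classical argument on axes of isometries. In Section~\ref{s:lemma}, the reduction to a fixed period goes back to \cite{GM69,GT78}, the use of general position at a large index is standard \cite{Cha93}, and the idea of deforming one period at a time is due to Bangert \cite{Ban80}, see also \cite{BK83}.

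\subsection{Organization of the paper}
Section~\ref{s:prelim} contains the variational setting and two elementary lemmas. Theorem~\ref{t:Z} is proved in Section~\ref{s:Z}. The last two sections serve only for the general statement: Section~\ref{s:lemma} provides a deformation lemma near iterated geodesics, and Section~\ref{s:general} derives Theorem~\ref{t:general} from it.

\section{Preliminaries}\label{s:prelim}

\subsection{The variational setting}
For $\tau>0$, let $\Lambda^\tau=\Lambda^\tau(M;I)$ be the space of $W^{1,2}_{\mathrm{loc}}$ curves $\zeta:\R\to M$ with $I\circ\zeta=\zeta(\cdot+\tau)$. Such a curve is determined by its restriction to $[0,\tau]$, and by its length we mean the length of this restriction. The energy and the Riemannian metric on $\Lambda^\tau$ are
\[
E(\zeta)=\frac1\tau\int_0^\tau|\dot\zeta|^2\,\diff t,
\qquad
\|\xi\|^2=\frac1\tau\int_0^\tau\big(|\xi|^2+|\nabla_t\xi|^2\big)\,\diff t .
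\]
By \cite{Gro73}, $\Lambda^\tau$ is a complete Hilbert manifold, $E$ is smooth and satisfies the Palais--Smale condition, and its critical points are the geodesics in $\Lambda^\tau$, possibly constant. Time translations are isometries of $\Lambda^\tau$ preserving $E$. The orbit $\orb(\gamma)$ of a non-constant periodic geodesic under translations is a smoothly embedded circle.

We write $\Lambda=\Lambda^1$. The rescaling $\zeta\mapsto\zeta^\tau:=\zeta(\tau\,\cdot)$ identifies $\Lambda^\tau$ with $\Lambda$ and multiplies the energy by $\tau^2$. On $\Lambda$, the energy of a critical point is the square of its length. The minimum of $E$ on a connected component $C\subset\Lambda$ is attained and equals $\ell(C)^2$, where $\ell(C)$ is the least length of a curve in $C$.

We will use the standard deformation lemma in the following form. It holds for any smooth non-negative function $E$ satisfying the Palais--Smale condition on a complete Hilbert manifold, and $\phi_t$ denotes the flow of $-\nabla E$.
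\begin{itemize}
\item[(D)] \emph{Let $c\leq c'$, with no critical value in $(c,c']$, and let $N$ be a neighborhood of the (possibly empty) set of critical points at level $c$. There is $\epsilon>0$ such that $\phi_T(\{E\leq c'\})\subset N\cup\{E\leq c-\epsilon\}$ for all large $T$.}
\end{itemize}

\begin{lem}\label{l:finite}
Let $C_n$, $n\in\N$, be distinct components of $\Lambda$ whose union contains only finitely many $I$-invariant geodesics. Then $\ell(C_n)\to\infty$. After discarding finitely many $C_n$, there is a finite set $\Gamma$ of periodic unit-speed geodesics such that every critical orbit in every $C_n$ is a circle $\orb(\gamma^\tau)$, with $\gamma\in\Gamma\cap\Lambda^\tau$ and $\tau\geq\ell(C_n)$. Each sublevel set of $E|_{C_n}$ contains finitely many of these circles.
\end{lem}

\begin{proof}
The critical points below a given level form a compact set, which meets finitely many components. Hence $\ell(C_n)\to\infty$, and we may discard the components containing constant curves. Two unit-speed geodesics with the same image agree up to translation and reversal of time, since otherwise they are nowhere tangent and meet in a countable set. So only finitely many unit-speed geodesics $\gamma$ occur, up to translation. If $\gamma\in\Lambda^\tau\cap\Lambda^{\tau'}$, then $\gamma(\cdot+\tau-\tau')=\gamma$. Thus a non-periodic $\gamma$ gives a single critical orbit, whose component we discard. For $\gamma$ of minimal period $p$, the possible values of $\tau$ form an arithmetic progression of step $p$.
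\end{proof}

\subsection{Minimal geodesics}
A unit-speed geodesic is \emph{minimal} if its lifts $\tilde\gamma$ to the universal cover $\wM$ satisfy $\dist(\tilde\gamma(s),\tilde\gamma(t))=|s-t|$ for all $s,t\in\R$.

\begin{lem}\label{l:minimal}
Let $\gamma$ be a periodic unit-speed $I$-invariant geodesic. For each $\tau$ with $\gamma\in\Lambda^\tau$, let $C_{\gamma,\tau}\subset\Lambda$ be the component of $\gamma^\tau$.
\begin{itemize}
\item[(i)] If $\gamma$ is minimal, then $\tau=\ell(C_{\gamma,\tau})$.
\item[(ii)] If $\gamma$ is not minimal, then $\tau-\ell(C_{\gamma,\tau})\to\infty$ as $\tau\to\infty$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Fix a lift $\tilde\gamma$, and let $J$ be the lift of $I$ with $J\circ\tilde\gamma=\tilde\gamma(\cdot+\tau)$. By lifting homotopies, every $\zeta\in C_{\gamma,\tau}$ has a lift with $J\circ\tilde\zeta=\tilde\zeta(\cdot+1)$. For all $j\geq1$,
\[
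j\tau=\dist\big(\tilde\gamma(0),J^j\tilde\gamma(0)\big)\leq 2\,\dist\big(\tilde\gamma(0),\tilde\zeta(0)\big)+j\,\mathrm{length}(\zeta).
\]
Divide by $j$ and let $j\to\infty$.

(ii) For some period $R$ of $\gamma$ and some $\delta>0$, the arc $\gamma|_{[0,R]}$ is homotopic with fixed endpoints to an arc of length $R-\delta$. Making this replacement in $\lfloor\tau/R\rfloor$ consecutive periods of $\gamma|_{[0,\tau]}$ gives $\ell(C_{\gamma,\tau})\leq\tau-\lfloor\tau/R\rfloor\delta$.
\end{proof}

\section{The infinite cyclic case}\label{s:Z}

In this section $M$ and $I$ are as in Theorem~\ref{t:Z}. Let $\theta$ generate the deck group of $\wM$. Lifting a homotopy from $\id$ to $I$ gives a lift $\tilde I$ that commutes with $\theta$ and is homotopic to the identity. The lifts of $I$ are the isometries $J_n:=\tilde I\theta^n$, $n\in\Z$. We set $\wC_n:=\Lambda(\wM;J_n)$. This space is connected because $\wM$ is simply connected, and it covers a component $C_n$ of $\Lambda$. Since $\theta$ commutes with $J_n$, all lifts of a curve in $C_n$ belong to $\wC_n$. In particular, the $C_n$ are distinct.

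\begin{lem}\label{l:spheres}
There are integers $d\geq2$, $k\geq1$ and a constant $A>0$ such that, for every multiple $n$ of $k$, some continuous map $u_n:S^{d-1}\to\wC_n$ is not null-homotopic and satisfies $E\circ u_n\leq(\ell(C_n)+A)^2$.
\end{lem}

\begin{proof}
Since $\dim M\geq2$ and $H_{\dim M}(M;\Z/2)\neq0$, the manifold $M$ is not homotopy equivalent to a circle, and so $\wM$ is not contractible. Let $d\geq2$ be the least degree with $\pi_d(\wM)\neq0$. By the Hurewicz theorem, $\pi_d(\wM)\cong H:=H_d(\wM;\Z)$.

Lifting a finite triangulation of $M$ shows that $H$ is a finitely generated module over the Noetherian ring $\Z[\theta,\theta^{-1}]$. It therefore has a maximal proper submodule $H'$, and $H/H'$ is isomorphic to a residue field of this ring. A field that is finitely generated as a ring is finite, so $\theta^k$ acts trivially on $H/H'$ for some $k\geq1$. Fix $\alpha\in H\setminus H'$. As $\tilde I$ acts trivially on $H$, we have
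\begin{equation}\label{e:coker}
\alpha\notin(J_{n*}-\id)H,\qquad\forall n\in k\Z .
\end{equation}

Fix $o\in\wM$, and represent $\alpha$ by a smooth map $f:S^{d-1}\times[0,a]\to\wM$ sending both ends of the cylinder to $o$. By stretching the interval we arrange that $|\partial_tf|\leq1$. Let $u_n(z)$ be the path $f(z,\cdot)$ followed by a fixed unit-speed shortest geodesic from $o$ to $J_no$, reparametrized linearly on $[0,1]$. Its speed is at most $a+\dist(o,J_no)$. A shortest curve of $C_n$ has a lift starting within distance $\diam M$ of $o$, so that
\[
\dist(o,J_no)\leq\ell(C_n)+2\,\diam M .
\]
This gives the energy bound, with $A=a+2\,\diam M$.

Suppose that $u_n$ extends to a map of the ball $B^d$ into $\wC_n$, and consider the evaluation $B^d\times[0,1]\to\wM$, $(z,t)\mapsto u_n(z)(t)$. The bottom face has its boundary mapped to $o$, and so defines a class $\beta\in H$. The top face defines $J_{n*}\beta$, and the lateral face defines $\pm\alpha$. Hence $\pm\alpha=J_{n*}\beta-\beta$, which \eqref{e:coker} forbids for $n\in k\Z$.
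\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:Z}]
Assume that there are only finitely many $I$-invariant geodesics. Let $\Gamma$ be given by Lemma~\ref{l:finite}, and let $n$ be a large multiple of $k$. Since $\Gamma$ is finite and $\ell(C_n)\to\infty$, Lemma~\ref{l:minimal}(ii) shows that each critical circle in $C_n$ of length at most $\ell(C_n)+A$ comes from a minimal geodesic. By Lemma~\ref{l:minimal}(i), its length is then exactly $\ell(C_n)$.

Therefore (D) deforms the projection of $u_n$ into a tubular neighborhood of these finitely many circles, and hence into one of them, say $\orb(\gamma^\tau)$. Lifting the homotopy, we deform $u_n$ into a component of the preimage of $\orb(\gamma^\tau)$ in $\wC_n$. This component consists of the translates of one lift of $\gamma^\tau$. The lift is injective because $\gamma$ is minimal, so the component is a line. Thus $u_n$ is null-homotopic, contradicting Lemma~\ref{l:spheres}.
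\end{proof}

\section{The lemma on iterated geodesics}\label{s:lemma}

\subsection{Statement and outline of the proof}
From now on, $I$ is any isometry of any closed connected Riemannian manifold, and $d\geq1$ is fixed. We call a critical circle in $\Lambda^\tau$, at level $c$, \emph{avoidable} if it has an open neighborhood $V$ with the following property. Let $u:S^d\to\Lambda^\tau$ be continuous, and let $U\subset u^{-1}(V)$ be an open set such that
\[
K:=\{z\in U\ |\ E(u(z))\geq c\}
\]
is compact. Then there is a homotopy $u_s$, stationary outside a compact subset of $U$, with $u_0=u$ and $E\circ u_1<c$ on $U$. The property passes to smaller neighborhoods, and is unaffected by rescaling time. The next lemma plays the role of \cite[Lemma~4.1]{MM17}.

\begin{lem}\label{l:main}
In the situation of Lemma~\ref{l:finite}, for all large $n$, every critical circle in $C_n$ above the level $\ell(C_n)^2$ is avoidable.
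\end{lem}

Since $\Gamma$ is finite and $\ell(C_n)\to\infty$, we may fix one $\gamma\in\Gamma$, of minimal period $p$. Let $\mathcal T$ be the set of those $\tau$ such that $\gamma^\tau$ lies in some $C_n$ and $\tau>\ell(C_n)$. We must show that the circle $O:=\orb(\gamma)\subset\Lambda^\tau$, which lies at level $1$, is avoidable for all large $\tau\in\mathcal T$. If the index grows with $\tau$, this follows from general position. Otherwise, we retract a neighborhood of $O$ onto curves of a fixed period, apply the gradient flow there, and then shorten the curves one period at a time.

In both cases, given $u$ and $U$, we choose a continuous function $\chi:S^d\to[0,1]$ that has compact support in $U$ and equals $1$ near $K$. The closure $Z$ of $\{0<\chi<1\}$ is a compact subset of $U\setminus K$, so
\begin{equation}\label{e:Z}
\sup_Z E\circ u<1 .
\end{equation}
Our homotopies will be stationary where $\chi=0$. At such points of $U$ we already have $E\circ u<1$.

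\subsection{Index and nullity}
At a geodesic, the Hessian of $E$ is $2/\tau$ times the index form over $[0,\tau]$. It is a Fredholm form of finite index, and its kernel consists of the Jacobi fields with $\xi(t+\tau)=\diff I\,\xi(t)$. The following lemma is a version of results of Grove and Tanaka \cite{GT78,Tan82}.

\begin{lem}\label{l:index}
As $\tau$ ranges over the values with $\gamma\in\Lambda^\tau$, one of the following holds.
\begin{itemize}
\item[(i)] The index of $\gamma$ in $\Lambda^\tau$ tends to infinity with $\tau$.
\item[(ii)] The index is always zero, and there is a multiple $q$ of $p$ such that, for all large $\tau$, the kernel of the Hessian consists of $q$-periodic fields.
\end{itemize}
\end{lem}

\begin{proof}
Let $Q$ be the index form on compactly supported fields along $\gamma:\R\to M$. If $Q(\xi)<0$ for some $\xi$, then translates of $\xi$ by multiples of $p$, with disjoint supports in $[0,\tau]$, give (i). Suppose that $Q\geq0$. Given $\xi\in T_\gamma\Lambda^\tau$, let $\xi_j$ agree with $\xi$ on $[0,j\tau]$ and be cut off linearly on the two adjacent intervals of length $\tau$. Then
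\[
0\leq Q(\xi_j)=\tfrac{j\tau}{2}\,\Hess E(\gamma)[\xi,\xi]+O(1)\qquad\mbox{as }j\to\infty,
\]
so the index is zero.

Write $\tau=\tau_0+mp$, where $\tau_0$ is the least admissible value. On the finite-dimensional space of bounded Jacobi fields along $\gamma$, consider the operators
\[
P\xi=\xi(\cdot+p),\qquad P_0\xi=\diff I^{-1}\xi(\cdot+\tau_0).
\]
They commute and preserve the supremum norm, so they are simultaneously diagonalizable over $\mathbb C$. Each field in the kernel of the Hessian has periodic norm and is thus bounded, so this kernel is $\ker(P_0P^m-\id)$. Its complexification is the sum of the joint eigenspaces of $(P,P_0)$ whose eigenvalues $(\lambda,\mu)$ satisfy $\mu\lambda^m=1$. If $\lambda$ is not a root of unity, this equation holds for at most one $m$. We may therefore take $q=jp$, where $\lambda^j=1$ for all the eigenvalues $\lambda$ of $P$ that are roots of unity.
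\end{proof}

\subsection{Shortcuts}
The next lemma gives a family version of the replacement made in Lemma~\ref{l:minimal}(ii).

\begin{lem}\label{l:shortcuts}
Let $\mathcal K\subset\Lambda^q(M;\id)$ be a compact set of unit-speed geodesics, none of which is minimal. There are a neighborhood $N\subset\Lambda^q(M;\id)$ of $\mathcal K$ and constants $a,b>0$ such that, for every $\tau>0$, there is a homotopy
\[
h_s:\Lambda^\tau\cap\Lambda^q(M;\id)\to\Lambda^\tau,\qquad s\in[0,1],
\]
starting at the inclusion and satisfying
\begin{align}
E(h_s(\zeta))&\leq E(\zeta)+b/\tau &&\mbox{for all $\zeta$ and $s$},\label{e:cost}\\
E(h_1(\zeta))&\leq E(\zeta)+b/\tau-a &&\mbox{for $\zeta\in N$}.\label{e:gain}
\end{align}
\end{lem}

\begin{proof}
For $\beta\in\mathcal K$, choose a multiple $R$ of $q$ and a smooth homotopy $\beta_s:[0,R]\to M$, with fixed endpoints, from $\beta|_{[0,R]}$ to a shorter geodesic arc. For $\zeta$ near $\beta$, write $\zeta(t)=\exp_{\beta(t)}\xi(t)$ with $\xi$ small, and set
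\[
\zeta_s(t):=\exp_{\beta_s(t)}\xi_s(t),\qquad t\in[0,R],
\]
where $\xi_s(t)$ is the parallel transport of $\xi(t)$ along $s\mapsto\beta_s(t)$. This deformation of $\zeta|_{[0,R]}$ fixes the endpoints and is continuous in $(\zeta,s)$. Hence there are $B,\delta>0$ such that, for all $\zeta$ in a neighborhood of $\beta$, the integral $\int_0^R|\dot\zeta_s|^2\diff t$ never exceeds its initial value by more than $B$, and has dropped by at least $\delta$ at $s=1$.

Cover $\mathcal K$ by finitely many such neighborhoods $N_1,\dots,N_k$. We may use the same $R$, $B$ and $\delta$ for all of them, by leaving the curves unchanged on any added interval. Choose continuous functions $\chi_i:\Lambda^q(M;\id)\to[0,1]$, supported in $N_i$, such that $\max_i\chi_i=1$ on a neighborhood $N$ of $\mathcal K$.

Put $m=\lfloor\tau/(kR)\rfloor$, and label the first $km$ intervals $[0,R],[R,2R],\dots$ as $W_{ij}$, with $1\leq i\leq k$ and $0\leq j<m$. A $q$-periodic curve $\zeta$ repeats the same arc on all of them. To define $h_s(\zeta)$, we run the $i$-th deformation on $W_{ij}$ up to time
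\[
\min\big\{1,\max\{0,\ s\,m\,\chi_i(\zeta)-j\}\big\},
\]
and leave $\zeta$ unchanged on the rest of $[0,\tau]$. For each $i$, at most one of these times lies strictly between $0$ and $1$, so $\tau E$ increases by at most $kB$. If $\zeta\in N$ and $s=1$, then for some $i$ all $m$ deformations are completed, and $\tau E$ increases by at most $kB-m\delta$. The lemma follows with $a=\delta/(kR)$ and $b=kB+\delta$.
\end{proof}

\subsection{The case of unbounded index}
We prove Lemma~\ref{l:main} in case (i) of Lemma~\ref{l:index}. Here and in the next subsection, $\exp$ and $\Hess$ refer to the Riemannian metric of $\Lambda^\tau$.

Take $\tau$ so large that the index exceeds $d$. The negative eigenspaces of the Hessian along $O$ extend, by spectral projection, to a continuous subbundle $F\subset T\Lambda^\tau$ of rank greater than $d$ near $O$. By compactness of $O$ and Taylor's formula, there are $\kappa,r>0$ and a neighborhood $V$ of $O$ such that
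\begin{equation}\label{e:concave}
E(\exp_\zeta(se))\leq E(\zeta)+s\langle\nabla E(\zeta),e\rangle-\kappa s^2
\end{equation}
for all $\zeta\in V$, all unit vectors $e\in F_\zeta$, and all $s\in[0,r]$. Shrink $V$ so that $E<1+\kappa r^2/2$ on it.

Given $u$ and $U$, let $w$ be the section of $u^*F$ over $U$ obtained by projecting $\nabla E\circ u$ orthogonally. Since the rank exceeds $\dim U$, for any $\eta>0$ there is a nowhere vanishing section $w'$ with $\|w-w'\|<\eta$. The unit section $e=-w'/\|w'\|$ satisfies $\langle\nabla E\circ u,e\rangle\leq\eta$. We set
\[
u_s(z):=\exp_{u(z)}\big(s\,r\,\chi(z)\,e(z)\big),\qquad z\in U.
\]
By \eqref{e:concave}, $E\circ u_1\leq E\circ u+\eta r-\kappa r^2\chi^2$. For small $\eta$ this is less than $1$, both where $\chi=1$ and, by \eqref{e:Z}, on $Z$. Thus $O$ is avoidable.\qed

\subsection{The case of zero index}
We prove Lemma~\ref{l:main} in case (ii) of Lemma~\ref{l:index}. The set $\mathcal T$ meets finitely many residue classes modulo $q$, so we may restrict $\tau$ to one of them. The space
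\[
Y:=\Lambda^\tau\cap\Lambda^q(M;\id)
\]
is then independent of $\tau$. So are the energy and the metric on it: their integrands have both periods $\tau$ and $q$, and hence the same average over $[0,\tau]$ as over $[0,q]$.

Note that $Y$ is the fixed point set of the isometry $\zeta\mapsto\zeta(\cdot+q)$ of $\Lambda^\tau$, which preserves $E$. It is therefore a closed submanifold, its tangent vectors are the $q$-periodic fields in $T\Lambda^\tau|_Y$, and $\nabla E$ is tangent to it. In particular $E|_Y$ satisfies the Palais--Smale condition, and its critical points are geodesics.

Let $Y_0$ be the component of $Y$ containing $O$. After rescaling by any $\tau\in\mathcal T$ in our residue class, $Y_0$ lies in some $C_n$ with $\tau>\ell(C_n)$. By Lemma~\ref{l:finite}, the critical values of $E|_{Y_0}$ are isolated. By Lemma~\ref{l:minimal}(i), its compact critical set $\mathcal K$ at level $1$ contains no minimal geodesic. Let $N$, $a$, $b$ be given by Lemma~\ref{l:shortcuts}. By (D), we can fix $\epsilon\in(0,a/2)$ such that $1$ is the only critical value of $E|_{Y_0}$ in $[1-\epsilon,1+\epsilon]$ and
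\begin{equation}\label{e:flow}
\phi_T\big(Y_0\cap\{E\leq1+\epsilon\}\big)\subset N\cup\{E\leq1-\epsilon\}\qquad\mbox{for all large }T.
\end{equation}
None of these choices depends on $\tau$.

Now take $\tau>b/\epsilon$, large enough for Lemma~\ref{l:index}(ii) to apply. Along $O$, the Hessian is non-negative and Fredholm, with kernel tangent to $Y$. It is thus uniformly positive on the normal spaces of $Y$. Choose a neighborhood $V\subset\{E<1+\epsilon\}$ of $O$ consisting of the points $\exp_y\nu$, with $y\in Y_0$ near $O$ and $\nu$ a short normal vector. If $V$ is small, each function $s\mapsto E(\exp_y(s\nu))$ is convex on $[0,1]$, and its derivative at $0$ vanishes because $\nabla E$ is tangent to $Y$. Hence the deformation
\[
\rho_s(\exp_y\nu):=\exp_y((1-s)\nu)
\]
of $V$ into $Y_0$ does not increase the energy.

Given $u$ and $U$, we use \eqref{e:Z} and (D) to choose $T$ so large that \eqref{e:flow} holds and
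\begin{equation}\label{e:low}
\phi_T\circ\rho_1(u(Z))\subset\{E\leq1-\epsilon\}.
\end{equation}
Let $\Theta_s:V\to\Lambda^\tau$, $s\in[0,1]$, be the concatenation of the three homotopies
\[
\rho_s,\qquad\phi_{sT}\circ\rho_1,\qquad h_s\circ\phi_T\circ\rho_1,
\]
and set $u_s(z):=\Theta_{s\chi(z)}(u(z))$ for $z\in U$.

If $\chi(z)=1$, consider $\zeta=\phi_T\circ\rho_1(u(z))$, which has energy at most $1+\epsilon$. By \eqref{e:flow} there are two possibilities. If $\zeta\in N$, then \eqref{e:gain} gives $E(u_1(z))<1+2\epsilon-a<1$. If $E(\zeta)\leq1-\epsilon$, then \eqref{e:cost} gives $E(u_1(z))<1$.

If $z\in Z$, the whole path $s\mapsto\Theta_s(u(z))$ lies in $\{E<1\}$. Indeed, the first two homotopies do not increase the energy, and the third is controlled by \eqref{e:low} and \eqref{e:cost}. Thus $O$ is avoidable, and the proof of Lemma~\ref{l:main} is complete.\qed

\section{The general multiplicity theorem}\label{s:general}

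We can now prove \cite[Theorem~5.1]{MM17}.

\begin{thm}[Macarini--Mazzucchelli]\label{t:general}
Let $I$ be an isometry of a closed connected Riemannian manifold, let $d\geq1$, and let $C_n$, $n\in\N$, be distinct components of $\Lambda(M;I)$. Suppose that every $\pi_d(C_n)$ is non-trivial if $d\geq2$, and non-cyclic if $d=1$. Then $\bigcup_nC_n$ contains infinitely many $I$-invariant geodesics.
\end{thm}

\begin{proof}
Assume the contrary, and fix $n$ so large that Lemmas~\ref{l:finite} and~\ref{l:main} apply to $C_n$. Take a minimizer $\alpha$ of $E|_{C_n}$ as base point, and let $u:S^d\to C_n$ be any based map. Denote by $c$ the largest critical value of $E|_{C_n}$ not exceeding $\max E\circ u$.

Suppose that $c>E(\alpha)$. The finitely many critical circles of $C_n$ at level $c$ are avoidable. Choose corresponding neighborhoods $V_1,\dots,V_r$ that are pairwise disjoint and do not contain $\alpha$. By (D), we can deform $u$ into $\{E<c\}\cup V_1\cup\dots\cup V_r$. The disjoint open sets $U_i:=u^{-1}(V_i)$ then cover the compact set $\{E\circ u\geq c\}$, so each of them meets it in a compact set. Applying avoidability on every $U_i$, we deform $u$ into $\{E<c\}$.

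Only finitely many critical values lie below $c$, so after finitely many repetitions we reach the case $c=E(\alpha)$. Then (D) deforms $u$ into a tubular neighborhood of the minimizing circles, and hence into $\orb(\alpha)$. All these homotopies fix the base point. Therefore $\pi_d(\orb(\alpha))\to\pi_d(C_n)$ is surjective. Since $\orb(\alpha)$ is a circle, $\pi_d(C_n)$ is trivial if $d\geq2$ and cyclic if $d=1$, contrary to the hypothesis.
\end{proof}

\begin{thebibliography}{MM17}

\bibitem[AM18]{AM18}
L.~Asselle and M.~Mazzucchelli, \emph{Closed geodesics with local homology in maximal degree on non-compact manifolds}, Differential Geom. Appl. \textbf{58} (2018), 17--51; arXiv:1707.00257.

\bibitem[Ban80]{Ban80}
V.~Bangert, \emph{Closed geodesics on complete surfaces}, Math. Ann. \textbf{251} (1980), 83--96.

\bibitem[BH84]{BH84}
V.~Bangert and N.~Hingston, \emph{Closed geodesics on manifolds with infinite abelian fundamental group}, J. Differential Geom. \textbf{19} (1984), 277--282.

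\bibitem[BK83]{BK83}
V.~Bangert and W.~Klingenberg, \emph{Homology generated by iterated closed geodesics}, Topology \textbf{22} (1983), 379--388.

\bibitem[Cha93]{Cha93}
K.-C. Chang, \emph{Infinite dimensional Morse theory and multiple solution problems}, Birkh\"auser, Boston, 1993.

\bibitem[CM24]{CM24}
G.~Contreras and M.~Mazzucchelli, \emph{Closed geodesics and the first Betti number}, arXiv:2407.02995, 2024.

\bibitem[GM69]{GM69}
D.~Gromoll and W.~Meyer, \emph{Periodic geodesics on compact Riemannian manifolds}, J. Differential Geom. \textbf{3} (1969), 493--510.

\bibitem[Gro73]{Gro73}
K.~Grove, \emph{Condition (C) for the energy integral on certain path spaces and applications to the theory of geodesics}, J. Differential Geom. \textbf{8} (1973), 207--223.

\bibitem[Gro74]{Gro74}
K.~Grove, \emph{Isometry-invariant geodesics}, Topology \textbf{13} (1974), 281--292.

\bibitem[GT78]{GT78}
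K.~Grove and M.~Tanaka, \emph{On the number of invariant closed geodesics}, Acta Math. \textbf{140} (1978), 33--48.

\bibitem[MM17]{MM17}
L.~Macarini and M.~Mazzucchelli, \emph{Isometry-invariant geodesics and the fundamental group, II}, Adv. Math. \textbf{308} (2017), 671--698; arXiv:1504.05685.

\bibitem[Maz15]{Maz15}
M.~Mazzucchelli, \emph{Isometry-invariant geodesics and the fundamental group}, Math. Ann. \textbf{362} (2015), 265--280; arXiv:1409.7249.

\bibitem[Tan82]{Tan82}
M.~Tanaka, \emph{On the existence of infinitely many isometry-invariant geodesics}, J. Differential Geom. \textbf{17} (1982), 171--184.

\end{thebibliography}

\end{document}
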